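\documentclass[reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\rd}{\mathrm{d}}

\title[Age Structure and Non-Linear Diffusion]
{A Short Proof of Well-Posedness for Age-Dependent Equations
with Non-Linear Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Walker's well-posedness theorem for age-structured
equations with non-linear, possibly history-dependent diffusion. The fixed
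point is sought among densities that are H\"older continuous along
characteristics. Invariance and contraction then both follow by integrating
one differential equation. The original statement is false without two
conditions that its proof uses tacitly. We supply these conditions and give
counterexamples.
\end{abstract}

\keywords{Age structure, non-linear diffusion, characteristics, evolution
systems}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent This note is concerned with the system
\begin{align}
\partial_t u+\partial_a u&=-A[\bar u](t)\,u-m\big(t,a,\bar u(t)\big)\,u\ ,
 && t>0\ ,\ a>0\ ,\label{1}\\
u(t,0)&=B[u](t)\ , && t>0\ ,\label{2}\\
u(0,a)&=u^0(a)\ , && a>0\ ,\label{3}\\
\bar u(t)&=\int_0^\infty u(t,a)\,h(a)\,\rd a\ , && t\ge0\ ,\label{4}
\end{align}
for a function $u$ with values in a Banach space. One may think of $u(t,a)$
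as the spatial distribution at time $t$ of the individuals of age $a$. Then
$A[\bar u](t)$ is an elliptic operator whose coefficients are determined by
the weighted total population $\bar u$, the scalar $m$ is a death rate, and
$B$ describes births. Both $A$ and $B$ may involve the entire past.

The basic well-posedness result for \eqref{1}--\eqref{4} is due to Walker
\cite[Thm.~2.2]{W}. He applies Banach's fixed point theorem to the map
obtained by integrating along characteristics, on a set defined by a bound
for $u$ and a H\"older bound for $\bar u$. This takes an eight-term continuity
estimate, a norm estimate by comparison with the evolution system of $A[0]$,
a seven-term H\"older estimate, and a five-term Lipschitz estimate. These
rest on H\"older and perturbation estimates for evolution systems from
\cite{LQPP}. Continuation requires a second fixed point problem with shifted
operators and a gluing argument.

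Most of this work can be avoided by estimating a different quantity. Let
$S(r)$ be the shift in age by $r$. Since translations in $L_1$ are merely
strongly continuous, $u(t)-u(s)$ obeys no H\"older estimate in general. The
increment along characteristics,
\begin{equation}\label{incr}
u(t)-S(t-s)u(s)\ ,
\end{equation}
does obey one, by the fundamental theorem of calculus and one interpolation.
A bound for \eqref{incr} controls at once the norm of $u$ and the H\"older
norms of all weighted total populations, so it is the only constraint that
the fixed point argument needs. The same integration, performed with an
integrating factor, yields the contraction. Both estimates start at an
arbitrary time $s$, and hence one fixed point argument gives existence and
continuation. From the linear parabolic theory we need only the existence
and the basic bound of the evolution system that appears in the definition
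of a solution.

Section~\ref{main} contains the assumptions and the theorem, which is proved
in Section~\ref{proof}. Every conclusion of \cite[Thm.~2.2]{W} is obtained,
with the same spaces and exponents. That theorem cannot be proved verbatim,
however. As printed, its existence assertion fails for some unbounded death
rates, and its criterion for global existence fails for some operators with
memory. We therefore add one condition to each of these two parts, see
Remark~\ref{R}. The counterexamples are given in Section~\ref{counter}. All
references to \cite{W} are to the arXiv version.

Several ingredients are borrowed. The setting and the fixed point map are
those of \cite{W}; see \cite{LW,Webb08} for earlier uses of such formulas.
Differentiation along characteristics is classical in population dynamics
\cite{GM,Webb85}. Contracting a H\"older ball in the supremum norm is the
method of Sobolevskii \cite{S} and Amann \cite{A93} for quasilinear parabolic
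equations without age structure. The closest model for our argument is its
exposition by Matioc and Walker \cite{MW}, which also contains a continuity
argument for H\"older norms like the one in Section~\ref{glob}. Parts (ii)
and (iii) of Lemma~\ref{L} are age-structured counterparts of
\cite[Thms.~II.5.3.1, II.5.2.1]{LQPP}. Freezing the past in order to continue
a solution is customary for Volterra equations \cite{GLS}. A different
approach, through Kato's hyperbolic theory, is taken in \cite{W22}. It admits
age-dependent diffusion, but assumes a stability condition, a linear birth
law, and more regular initial values, so it does not yield the present
theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}\label{main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent Let $E_1\hookrightarrow E_0$ be Banach spaces with dense and
continuous embedding. For $0<\theta<1$ let $E_\theta=(E_0,E_1)_\theta$, where
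$(\cdot,\cdot)_\theta$ is any admissible interpolation functor of exponent
$\theta$; thus $E_1$ is dense in $E_\theta$. The class
$\mathcal H(E_1,E_0;\kappa,\omega)$ consists of those $A\in\ml(E_1,E_0)$ for
which $\omega+A$ is an isomorphism and
$$
\kappa^{-1}\le
\frac{\|(\lambda+A)x\|_{E_0}}{|\lambda|\,\|x\|_{E_0}+\|x\|_{E_1}}\le\kappa\ ,
\qquad \mathrm{Re}\,\lambda\ge\omega\ ,\quad x\in E_1\setminus\{0\}\ .
$$
Let $g\in L^+_{\infty,loc}(\R^+)$ be a weight with
\begin{equation}\label{g}
0<g_0\le g(a+a')\le g_1\,g(a)\,g(a')\ ,\qquad a,a'>0\ ,
\end{equation}
and put $\E_\theta:=L_1(\R^+,E_\theta,g(a)\rd a)$. We write $I_T:=[0,T]$ and,
for an interval $J\subset\R^+$ containing $0$, $\dot J:=J\setminus\{0\}$ and
$J_T:=J\cap I_T$. H\"older continuity on $J$ refers to compact subintervals,
unless it is called uniform. A continuous function $v:(0,T]\to\E_\gamma$
belongs to $C_\sigma((0,T],\E_\gamma)$ if $t^\sigma\|v(t)\|_{\E_\gamma}$ is
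bounded.

The following hypotheses, in which $\alpha\in[0,1)$ is fixed, are those of
\cite{W}. A map between functions of time is called \emph{causal} if it
commutes with restriction to shorter intervals $I_T$.

\begin{itemize}
\item[$(A_1)$] $h\in L^+_{\infty,loc}(\R^+)$,
$\limsup_{a\to\infty}h(a)/g(a)<\infty$, and for some $\zeta>0$ and all $T>0$,
$$
|h(t+a)-h(t_*+a)|\le c(T)\,g(a)\,|t-t_*|^\zeta\ ,\qquad
t,t_*\in I_T\ ,\quad a\ge0\ .
$$

\item[$(A_2)$] $A$ is causal. To all $T_0,R>0$ and $\theta\in(0,1)$ there
correspond $\rho\in(0,1)$, $\omega>0$, $\kappa\ge1$, $\sigma\in\R$, and
$c_0>0$ such that
\begin{gather}
\sigma+A[z]\in C\big(I_T,\mathcal H(E_1,E_0;\kappa,\omega)\big)\ ,\qquad
\|A[z]\|_{C^\rho(I_T,\ml(E_1,E_0))}\le c_0\ ,\label{par}\\
\|A[z]-A[z_*]\|_{C(I_T,\ml(E_1,E_0))}\le c_0\,\|z-z_*\|_{C(I_T,E_\alpha)}
\notag
\end{gather}
whenever $T\le T_0$ and $z,z_*$ have norm at most $R$ in
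$C^\theta(I_T,E_\alpha)$.

\item[$(A_3)$] $B:C(I_T,\E_\alpha)\to C(I_T,E_\mu)$ is causal, where
$\mu\in(0,1]$, and
$$
\|B[v]-B[v_*]\|_{C(I_T,E_\mu)}\le c_0(T_0,R)\,\|v-v_*\|_{C(I_T,\E_\alpha)}
$$
whenever $T\le T_0$ and $v,v_*$ have norm at most $R$ in $C(I_T,\E_\alpha)$.

\item[$(A_4)$] $m\in C(\R^+\times\R^+\times E_\alpha,\R)$, and
$$
|m(t,a,x)-m(t,a,x_*)|\le c_0(T,R)\,\|x-x_*\|_{E_\alpha}\ ,\qquad
e^{-m(t,a,x)}\le c_0(T,R)
$$
whenever $t\in I_T$, $a>0$, and $x,x_*$ have norm at most $R$ in $E_\alpha$.
\end{itemize}

We say that \emph{$m$ is bounded} if $m(\cdot,\cdot,0)$ is bounded on each
strip $I_T\times\R^+$. We abbreviate $m_z(t,a):=m(t,a,z(t))$ and denote by
$U_{A[z]}$ the evolution system generated by $-A[z]$, see Section~\ref{pre}.

\begin{deff}\label{D}
A \emph{generalized solution} of \eqref{1}--\eqref{4} on $J$ is a function
$u\in C(J,\E_\alpha)$ such that $\bar u:J\to E_\alpha$ is H\"older continuous
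and, for $t\in J$ and almost all $a>0$,
\begin{equation}\label{sol}
u(t,a)=\begin{cases}
e^{-\int_0^a m_{\bar u}(s+t-a,s)\,\rd s}\,U_{A[\bar u]}(t,t-a)\,B[u](t-a)\ ,
 & a<t\ ,\\[2pt]
e^{-\int_0^t m_{\bar u}(s,s+a-t)\,\rd s}\,U_{A[\bar u]}(t,0)\,u^0(a-t)\ ,
 & a>t\ .
\end{cases}
\end{equation}
\end{deff}

Given $\beta\in(\alpha,1]$, put $\theta_0:=\zeta\wedge(\beta-\alpha)$. Let
$[z]_{\theta;s,t}$ be the $\theta$-H\"older seminorm of
$z:[s,t]\to E_\alpha$. The two conditions announced in the introduction
concern the initial value and a solution $u$ on $J$, respectively.

\begin{itemize}
\item[$(M)$] For each $T>0$,
$\displaystyle\int_0^\infty\max_{t\in I_T}|m(t,a+t,0)|\,
\|u^0(a)\|_{E_0}\,g(a)\,\rd a<\infty$.

\item[$(W)$] For each $T>0$ there is $\theta\in(0,\theta_0)$ such that
$A[\bar u]$ satisfies \eqref{par}, with one set of constants, on all
intervals $[s,t]\subset J_T$ for which $[\bar u]_{\theta;s,t}\le1$.
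\end{itemize}

\begin{thm}\label{T}
Assume $(A_1)$--$(A_4)$, and let $\alpha<\beta\le1$ and $u^0\in\E_\beta$.

\emph{(a)} Any two generalized solutions agree where both are defined. Every
generalized solution $u$ on an interval $J$ satisfies
\begin{equation}\label{reg}
u\in C(J,\E_\beta)\cap C_{\upsilon-\beta}((0,T],\E_\upsilon)\ ,\qquad
\beta\le\upsilon\le1\ ,\quad T\in\dot J\ .
\end{equation}

\emph{(b)} Assume $(M)$, which is automatic if $m$ is bounded. Then there is
a maximal generalized solution $u$, and its interval of existence $J$ is open
in $\R^+$. For $0\le\gamma<\beta$ and every $\tilde h$ satisfying $(A_1)$,
\begin{gather}
\int_0^\infty u(\cdot,a)\,\tilde h(a)\,\rd a
 \in C^{\zeta\wedge(\beta-\gamma)}(J,E_\gamma)\ ,\label{mom}\\
\int_0^\infty u(\cdot,a)\,\rd a\in C^1(\dot J,E_0)\cap C(\dot J,E_1)\ .
\label{tot}
\end{gather}

\emph{(c)} Let the solution from \emph{(b)} satisfy
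\begin{equation}\label{global}
\sup_{t\in J_T}\|u(t)\|_{\E_\beta}<\infty\ ,\qquad T>0\ .
\end{equation}
Then $J=\R^+$ if and only if $\bar u:J_T\to E_\alpha$ is uniformly H\"older
continuous for each $T>0$. If $m$ is bounded, then $J=\R^+$ if and only if
$(W)$ holds. Condition $(W)$ follows from \eqref{global} if $A$ is local in
time, that is, if $A[z](t)=A_0(t,z(t))$.
\end{thm}

\begin{rem}\label{R}
In \cite[Thm.~2.2]{W}, part (b) is asserted without $(M)$, and \eqref{global}
alone is asserted to imply $J=\R^+$. The proof there uses more at two points.

First, in deriving \cite[(3.15)]{W}, the exponential factor in \eqref{sol} is
taken to be Lipschitz continuous along characteristics, uniformly in age.
This calls for an upper bound on $m$, which implies $(M)$.

Second, in the continuation argument after \cite[(3.19)]{W}, the constants in
\eqref{par} are taken to be the same at every step. But only the H\"older
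seminorm of $\bar u$ on each single step is controlled, whereas $(A_2)$ lets
the constants depend on the seminorm over the whole past. Condition $(W)$
expresses the missing uniformity. By (c), no weaker condition would do. It is
also implied by the hypotheses on $A[\bar u]$ in \cite[Prop.~2.7]{W}.
\end{rem}

Neither condition can be omitted, even for scalar equations.

\begin{prop}\label{P}
Let $E_0=E_1=\R$, $g=h=1$, $B=0$, $\alpha=0$, and $\beta=\zeta=1$.

\emph{(a)} Let $A=0$ and let $m=m(a)\ge0$ be continuous, so that
$(A_1)$--$(A_4)$ hold. If every $u^0\in L_1(\R^+)$ admits a generalized
solution satisfying \eqref{mom} on some $I_T$ with $T>0$, then $m$ is
bounded. For $m(a)=a$ there is $u^0\in L_1(\R^+)$ that admits no generalized
solution on any such interval.

\emph{(b)} Let $m=0$. There are an operator $A$ satisfying $(A_2)$ and
$u^0\in L_1(\R^+)$ such that \eqref{global} holds and $J=[0,1)$.
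\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{T}}\label{proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries}\label{pre}

All times below lie in an interval $I_{T_0}$, on which the constants may
depend. We quote two standard results. The first is the interpolation
inequality
\begin{equation}\label{int}
\|x\|_{E_\eta}\le c\,\|x\|_{E_\xi}^{1-\lambda}\,\|x\|_{E_\upsilon}^{\lambda}\ ,
\qquad \eta=(1-\lambda)\xi+\lambda\upsilon\ ,
\end{equation}
for $0\le\xi<\upsilon\le1$, $0\le\lambda\le1$, and $x\in E_\upsilon$. It holds
for arbitrary admissible functors by the extremal property of the real method
and reiteration \cite[Thms.~3.9.1, 3.5.3]{BL}. H\"older's inequality carries
it over to the spaces $\E_\theta$.

The second is the Sobolevskii--Tanabe theorem in the form of
\cite[Sect.~II.2.1, Thm.~II.4.4.1, Cor.~II.4.4.2, Thm.~II.5.1.1]{LQPP}. If
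$\sA$ satisfies \eqref{par} in place of $A[z]$, then $-\sA$ generates a unique
evolution system $U(t,s)$, $0\le s\le t\le T$. It satisfies $U(t,t)=1$ and
$U(t,r)U(r,s)=U(t,s)$, and it is strongly continuous in $E_0$ and in $E_1$.
For $s<t$ it is continuous with values in $\ml(E_0,E_1)$, the equations
$\partial_tU(t,s)=-\sA(t)U(t,s)$ on $E_0$ and $\partial_sU(t,s)=U(t,s)\sA(s)$
on $E_1$ hold strongly in $E_0$, and
$$
\|U(t,s)\|_{\ml(E_0)}+\|U(t,s)\|_{\ml(E_1)}
+(t-s)\,\|U(t,s)\|_{\ml(E_0,E_1)}\le c\ ,
$$
where $c$ depends only on $T_0$ and the constants in \eqref{par}.

Interpolating this bound gives the cases $\eta=\xi$ and $\eta=1$ of
\begin{equation}\label{U}
\|U(t,s)\|_{\ml(E_\xi,E_\eta)}\le c\,(t-s)^{\xi-\eta}\ ,\qquad
0\le\xi\le\eta\le1\ ,
\end{equation}
and \eqref{int} gives the others. By density, $U$ is strongly continuous in
every $E_\xi$.

Define $(S(r)\psi)(a):=\psi(a-r)$ for $a>r$, and $(S(r)\psi)(a):=0$ otherwise.
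By \eqref{g}, $S$ is a strongly continuous semigroup on every $\E_\xi$. Write
$\langle\tilde h,\psi\rangle:=\int_0^\infty\tilde h(a)\psi(a)\,\rd a$. If
$\tilde h$ satisfies $(A_1)$, then $\tilde h\le cg$ and
$\langle\tilde h,S(r)\psi\rangle=\langle\tilde h(\cdot+r),\psi\rangle$.
Therefore every $\E_\gamma$-valued function $v$ satisfies, for $s\le t$,
\begin{equation}\label{h}
\|\langle\tilde h,v(t)-v(s)\rangle\|_{E_\gamma}\le
c\,\|v(t)-S(t-s)v(s)\|_{\E_\gamma}+c\,(t-s)^\zeta\,\|v(s)\|_{\E_\gamma}\ .
\end{equation}

\subsection{The Linear Problem}

Consider data $(\sA,\sm,b,\phi)$ on $I_T$, where $\sA$ satisfies \eqref{par},
$\sm\in C(I_T\times\R^+)$, $b\in C(I_T,E_\mu)$, $\phi\in\E_\beta$, and
\begin{equation}\label{K}
\sm\ge-K\ ,\qquad\|b\|_{C(I_T,E_\mu)}\le K\ ,\qquad\|\phi\|_{\E_\beta}\le K\ .
\end{equation}
Put $L(t,a):=\sA(t)+\sm(t,a)$. The propagator along the characteristic
through $(t,a)$,
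$$
V_{t,a}(r):=e^{-\int_r^t\sm(\tau,a-t+\tau)\,\rd\tau}\,U(t,r)\ ,\qquad
(t-a)^+\le r\le t\ ,
$$
obeys the same bounds \eqref{U} as $U(t,r)$. The \emph{linear solution} for
these data is
$$
w(t,a):=\begin{cases}
V_{t,a}(t-a)\,b(t-a)\ , & a<t\ ,\\
V_{t,a}(0)\,\phi(a-t)\ , & a>t\ .
\end{cases}
$$

\begin{lem}\label{L}
The following holds for $0\le s\le t\le T\le T_0$, with $c$ depending on the
data only through $K$ and the constants in \eqref{par}.

\emph{(i)} $w\in C(I_T,\E_\beta)\cap C((0,T],\E_1)$, and
$t^{\upsilon-\beta}\|w(t)\|_{\E_\upsilon}\le c$ for $t>0$ and
$\beta\le\upsilon\le1$.

\emph{(ii)} Suppose in addition that
\begin{equation}\label{K2}
\max_{I_T\times I_T}|\sm|\le K\ ,\qquad
\int_0^\infty\max_{r\in I_T}|\sm(r,a+r)|\,\|\phi(a)\|_{E_0}\,g(a)\,\rd a\le K\ .
\end{equation}
Then $\sm w\in C(I_T,\E_0)$, and
\begin{gather}
w(t)-S(t-s)w(s)=\mathbf 1_{(0,t-s)}\,b(t-\cdot)
 -\int_s^tS(t-r)(Lw)(r)\,\rd r\quad\text{in }\E_0\ ,\label{id}\\
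\|w(t)-S(t-s)w(s)\|_{\E_\gamma}\le c\,(t-s)^{\beta-\gamma}\ ,\qquad
 0\le\gamma\le\beta\ .\label{hol}
\end{gather}

\emph{(iii)} Let $w_*$ be the linear solution for data
$(\sA_*,\sm_*,b_*,\phi)$ with the same constants. Let
$\|\sA-\sA_*\|_{\ml(E_1,E_0)}$, $|\sm-\sm_*|$, and $\|b-b_*\|_{E_0}$ be at most
$d$ everywhere. If $w(s)=w_*(s)$, then
$$
\|w(t)-w_*(t)\|_{\E_\alpha}\le c\,d\,(t-s)^{\beta-\alpha}\ .
$$
\end{lem}

\begin{proof}
(i) Split $w(t)=w_1(t)+S(t)w_2(t)$, where
$w_1(t,a):=\mathbf 1_{[a<t]}\,w(t,a)$ and $w_2(t,a):=w(t,a+t)$. By \eqref{U},
\begin{equation}\label{dom}
\|w_1(t,a)\|_{E_1}\le c\,a^{\mu-1}\,\mathbf 1_{[a<T]}\ ,\qquad
\|w_2(t,a)\|_{E_\upsilon}\le c\,t^{\beta-\upsilon}\,\|\phi(a)\|_{E_\beta}\ .
\end{equation}
Integration against $g$ gives the asserted bound. For fixed $a>0$, the
function $w_1(\cdot,a)$ is continuous in $E_1$ except at $t=a$. The function
$w_2(\cdot,a)$ is a continuous scalar function times $U(\cdot,0)\phi(a)$, so it
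is continuous in $E_\beta$ on $I_T$ and in $E_1$ on $(0,T]$. Dominated
convergence and the strong continuity of $S$ now give the continuity of $w$.

(ii) By \eqref{K2} and the bound $\|w_2(t,a)\|_{E_0}\le c\|\phi(a)\|_{E_0}$,
the same argument shows that $\sm w\in C(I_T,\E_0)$, with norm at most $c$.
Hence $\|(Lw)(r)\|_{\E_0}\le c\,r^{\beta-1}$.

Fix $a\notin\{t,t-s\}$, put $r_0:=\max\{s,t-a\}$, and follow the
characteristic through $(t,a)$ by setting $p(r):=w(r,a-t+r)$ for
$r_0\le r\le t$. Then $p$ is continuous in $E_0$, it is integrable in $E_1$ by
\eqref{dom}, and on $(r_0,t]$ it solves
\begin{equation}\label{ode}
p'(r)=-(Lw)(r,a-t+r)\ ,\qquad
p(r_0)=\begin{cases} b(t-a)\ , & a<t-s\ ,\\
w(s,a-t+s)\ , & a>t-s\ .\end{cases}
\end{equation}
These properties of $p$ do not require \eqref{K2}. Integrating \eqref{ode}
from $r_0$ to $t$ gives \eqref{id}, evaluated at $a$. Consequently,
$$
\|w(t)-S(t-s)w(s)\|_{\E_0}\le c\,(t-s)+c\int_s^tr^{\beta-1}\,\rd r
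\le c\,(t-s)^\beta\ .
$$
This is \eqref{hol} for $\gamma=0$. The case $\gamma=\beta$ follows from (i),
and the others from \eqref{int}.

(iii) Use $V^*_{t,a}$, the propagator for the second set of data, as an
integrating factor in \eqref{ode}:
$$
\frac{\rd}{\rd r}\big(V^*_{t,a}(r)p(r)\big)
=V^*_{t,a}(r)\,\big((L_*-L)w\big)(r,a-t+r)\ ,\qquad r_0<r<t\ .
$$
We have $w_*(t,a)=V^*_{t,a}(r_0)p_*(r_0)$, where $p_*$ is formed from $w_*$.
Since $w(s)=w_*(s)$, integration gives, for almost all $a$,
\begin{align*}
(w-w_*)(t,a)&=\mathbf 1_{[a<t-s]}\,V^*_{t,a}(t-a)\,(b-b_*)(t-a)\\
&\quad+\int_{r_0}^tV^*_{t,a}(r)\,\big((L_*-L)w\big)(r,a-t+r)\,\rd r\ .
\end{align*}
Now use $\|V^*_{t,a}(r)\|_{\ml(E_0,E_\alpha)}\le c(t-r)^{-\alpha}$ and integrate
against $g$. Tonelli's theorem and (i) yield
\begin{align*}
\|w(t)-w_*(t)\|_{\E_\alpha}
&\le c\,d\int_s^t(t-r)^{-\alpha}\big(1+\|S(t-r)w(r)\|_{\E_1}\big)\,\rd r\\
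&\le c\,d\int_s^t(t-r)^{-\alpha}(r-s)^{\beta-1}\,\rd r
\le c\,d\,(t-s)^{\beta-\alpha}\ .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of (a)}

For $0<\theta<\theta_0$ and $R>0$ let $\mK_T(\theta,R)$ be the set of all
$v\in C(I_T,\E_\alpha)$ with $\|v\|_{C(I_T,\E_\alpha)}\le R$ and
$\|\bar v\|_{C^\theta(I_T,E_\alpha)}\le R$. For such $v$ let $\Theta(v)$ be the
linear solution for the data
$$
\big(A[\bar v],\,m_{\bar v},\,B[v],\,u^0\big)\ .
$$
The generalized solutions on $I_T$ are precisely the fixed points of $\Theta$
in the sets $\mK_T(\theta,R)$.

By $(A_2)$--$(A_4)$, comparing $B[v]$ with $B[0]$, these data satisfy
\eqref{par} and \eqref{K} with constants that depend only on $T_0$, $\theta$,
$R$, and $u^0$. So Lemma~\ref{L}(i) proves \eqref{reg}. If
$v,v_*\in\mK_T(\theta,R)$ agree on $I_s$, then so do $\Theta(v)$ and
$\Theta(v_*)$, by causality. Lemma~\ref{L}(iii) and the Lipschitz conditions in
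$(A_2)$--$(A_4)$ then give
\begin{equation}\label{lip}
\|\Theta(v)-\Theta(v_*)\|_{C(I_T,\E_\alpha)}
\le c\,(T-s)^{\beta-\alpha}\,\|v-v_*\|_{C(I_T,\E_\alpha)}\ ,
\end{equation}
with $c$ independent of $0\le s\le T\le T_0$.

Two generalized solutions on $I_{T_0}$ lie in a common set
$\mK_{T_0}(\theta,R)$ and agree at $t=0$. If they agree on $I_s$, then by
\eqref{lip} they agree on $I_T$ whenever $c(T-s)^{\beta-\alpha}<1$. After
finitely many steps they agree on $I_{T_0}$.

\subsection{Proof of (b)}

For $v\in\mK_T(\theta,R)$ we have $|m_{\bar v}-m(\cdot,\cdot,0)|\le c_0R$. Thus
$(M)$ and the continuity of $m$ show that \eqref{K2} also holds, with $K$
independent of $v$ and $T\le T_0$. We regard $u^0$ as a solution on
$I_0=\{0\}$ and claim:

\begin{itemize}
\item[$(*)$] \emph{Given $T_0$, $\theta\in(0,\theta_0)$, and $R$, there is
$\delta\in(0,1]$ such that every generalized solution $u\in\mK_s(\theta,R)$
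with $0\le s\le T_0-1$ extends to one on $I_{s+\delta}$.}
\end{itemize}

Let $\mV$ be the set of all $v\in C(I_{s+\delta},\E_\alpha)$ that equal $u$ on
$I_s$ and satisfy
\begin{equation}\label{V}
\|v(t)-S(t-r)v(r)\|_{\E_\alpha}\le(t-r)^\theta\ ,\qquad
s\le r\le t\le s+\delta\ .
\end{equation}
This set is closed, and it contains the extension of $u$ by $S(t-s)u(s)$.
Taking $r=s$ in \eqref{V} bounds $v$, and then \eqref{h} bounds
$[\bar v]_{\theta;s,s+\delta}$. Hence $\mV\subset\mK_{s+\delta}(\theta,R')$,
with $R'$ depending only on $T_0$ and $R$. For $v\in\mV$, causality gives
$\Theta(v)=u$ on $I_s$, and \eqref{hol} gives
$$
\|\Theta(v)(t)-S(t-r)\Theta(v)(r)\|_{\E_\alpha}
\le c\,\delta^{\beta-\alpha-\theta}\,(t-r)^\theta\ ,\qquad
s\le r\le t\le s+\delta\ .
$$
By \eqref{lip}, $\Theta$ has Lipschitz constant at most
$c\,\delta^{\beta-\alpha}$ on $\mV$. Here $c$ is independent of $s$, $u$, and
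$\delta$. If $c\,\delta^{\beta-\alpha-\theta}<1$, then $\Theta$ is a contraction
of $\mV$ into itself, and its fixed point proves $(*)$.

By $(*)$ with $s=0$ there is a solution on some $I_\delta$. By (a), the union
of all solutions is a maximal solution $u$. Its interval $J$ has no largest
element by $(*)$, so $J$ is open in $\R^+$.

Since $u=\Theta(u)$ on each $I_T\subset J$, the H\"older estimate asserted in
\eqref{mom} follows from \eqref{h} and \eqref{hol}. Suppose next that
$\tilde h$ satisfies $(A_1)$ with exponent $1$. Then $\tilde h$ is locally
Lipschitz continuous and its difference quotients are dominated by $cg$. By
Lemma~\ref{L}, the function $Lu=(A[\bar u]+m_{\bar u})u$ is continuous in
$\E_0$ on $\dot J$, and on $J$ if $\beta=1$. For $s$ in this set, apply
$\langle\tilde h,\cdot\rangle$ to \eqref{id}, divide by $t-s$, and let
$t\downarrow s$. We find that $\langle\tilde h,u\rangle$ has the right
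derivative
$$
\langle\tilde h',u(s)\rangle+\tilde h(0)\,B[u](s)
-\langle\tilde h,(Lu)(s)\rangle
$$
in $E_0$. This is continuous in $s$, so the continuous function
$\langle\tilde h,u\rangle$ is of class $C^1$ there. The choice $\tilde h=1$,
together with \eqref{reg} for $\upsilon=1$, gives \eqref{tot}. We also see that
when the exponent in \eqref{mom} equals $1$, the assertion holds in the sense
of continuous differentiability.

\subsection{Proof of (c)}\label{glob}

If $J=\R^+$, then $\bar u$ is uniformly H\"older continuous on each $J_T=I_T$,
and $(W)$ follows from $(A_2)$.

Conversely, suppose that $\bar u$ is uniformly H\"older continuous on each
$J_T$ and that $T^*:=\sup J<\infty$. By \eqref{global} there are $\theta$ and
$R$ such that $u|_{I_s}\in\mK_s(\theta,R)$ for all $s<T^*$. Then $(*)$, with
$T_0=T^*+1$ and $s>T^*-\delta$, extends $u$ beyond $T^*$. This is impossible.

Now let $m$ be bounded and assume $(W)$. Fix $T$ and the corresponding
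$\theta$, and consider $[s,t]\subset J_T$ with $[\bar u]_{\theta;s,t}\le1$. By
\eqref{sol} and the composition law of the evolution system, $u(s+\cdot)$ is
the linear solution on $I_{t-s}$ for the data
$$
\big(A[\bar u](s+\cdot),\ m_{\bar u}(s+\cdot,\cdot),\ B[u](s+\cdot),\
u(s)\big)\ .
$$
By $(W)$, $(A_3)$, $(A_4)$, \eqref{global}, and the boundedness of $m$, these
data satisfy \eqref{par}, \eqref{K}, and \eqref{K2} with constants independent
of $s$ and $t$. Hence \eqref{h} and \eqref{hol} provide $C$ such that
$$
[\bar u]_{\theta;s,t}\le1\quad\Longrightarrow\quad
[\bar u]_{\theta;s,t}\le C\,(t-s)^{\theta_0-\theta}\ ,\qquad
[s,t]\subset J_T\ .
$$
Choose $\varepsilon>0$ with $C\varepsilon^{\theta_0-\theta}<1$. By \eqref{mom},
$\bar u$ is H\"older continuous on $J$ with exponent $\theta_0>\theta$, so
$t\mapsto[\bar u]_{\theta;s,t}$ is continuous and vanishes at $t=s$. It cannot
take the value $1$ while $t-s\le\varepsilon$, and so it stays below $1$. Since
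finitely many intervals of length $\varepsilon$ cover $J_T$, the function
$\bar u$ is uniformly H\"older continuous on $J_T$. Thus $J=\R^+$.

Finally, let $A$ be local in time, fix any $\theta\in(0,\theta_0)$, and let
$[s,t]\subset J_T$ satisfy $[\bar u]_{\theta;s,t}\le1$. The function
$z(r):=\bar u(\max\{r,s\})$ has norm at most
$1+\sup_{J_T}\|\bar u\|_{E_\alpha}$ in $C^\theta(I_t,E_\alpha)$, and
$A[z]=A[\bar u]$ on $[s,t]$. So $(A_2)$ and \eqref{global} imply $(W)$. The
proof of Theorem~\ref{T} is complete. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{P}}\label{counter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{An Unbounded Death Rate}

Let $u^0\ge0$. By \eqref{sol}, any generalized solution satisfies
$$
\bar u(0)-\bar u(t)=
\int_0^\infty\Big(1-e^{-\int_a^{a+t}m(r)\,\rd r}\Big)\,u^0(a)\,\rd a\ .
$$
If \eqref{mom} holds, then its case $\gamma=0$ shows that the left-hand side
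is $O(t)$, and Fatou's lemma gives $\int_0^\infty m\,u^0\,\rd a<\infty$. This
holds for all non-negative $u^0\in L_1(\R^+)$ only if $m$ is bounded.

For $m(a)=a$ and $u^0(a)=(e+a)^{-1}\big(\log(e+a)\big)^{-2}$ we obtain
$$
\bar u(0)-\bar u(t)\ge(1-e^{-1})\int_{1/t}^\infty u^0(a)\,\rd a
=\frac{1-e^{-1}}{\log(e+1/t)}\ .
$$
So $\bar u$ is not H\"older continuous at $0$, contrary to
Definition~\ref{D}. This proves (a).

\subsection{An Operator with Memory}

Let $t_n:=1-2^{-n}$ for $n\ge0$. Choose a smooth function $y:[0,1)\to[1,3]$
that equals $2-(-1)^n$ near $t_n$. Let $\varphi_n$ be equal to $-y'/y$ on
$[t_n,t_{n+1}]$ and to $0$ elsewhere. It is smooth and has compact support in
$(t_n,t_{n+1})$. For $z\in C(I_T)$ and $t\in I_T$ put
$$
A[z](t):=\varphi_0(t)+\sum_{n\ge1,\ t_n\le T}\varphi_n(t)\,
\big(|z(t_n)-z(t_{n-1})|-1\big)^+\ .
$$
Only finitely many terms are non-zero, because $z$ is uniformly continuous.
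The map $A$ is causal, because $\varphi_n$ vanishes on $[0,t_n]$. If
$\|z\|_{C^\theta(I_T)}\le R$, then all terms with $R\,2^{-n\theta}\le1$ vanish.
On this ball, therefore, $A[z]$ is bounded in $C^1(I_T)$ and depends Lipschitz
continuously on $z$ in the supremum norm, uniformly in $T$. A bounded set of
scalars lies in some class $\mathcal H(\R,\R;\kappa,\omega)$, so $(A_2)$ holds.

Take $u^0\ge0$ with integral $1$. Since $|y(t_n)-y(t_{n-1})|=2$, we have
$A[y]=-y'/y$ and hence $U_{A[y]}(t,0)=y(t)$ for $t<1$. Therefore
$u(t):=y(t)S(t)u^0$ is a generalized solution on $[0,1)$, with $\bar u=y$ and
$\|u(t)\|_{L_1}\le3$. It is maximal because $y$ has no limit at $1$. This
proves (b). \qed

\begin{thebibliography}{99}

\bibitem{A93} H.~Amann, \emph{Nonhomogeneous linear and quasilinear elliptic
and parabolic boundary value problems}, in: Function Spaces, Differential
Operators and Nonlinear Analysis, Teubner-Texte Math. 133, Teubner, 1993,
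9--126.

\bibitem{LQPP} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems,
Vol.~I: Abstract Linear Theory}, Birkh\"auser, 1995.

\bibitem{BL} J.~Bergh, J.~L\"ofstr\"om, \emph{Interpolation Spaces. An
Introduction}, Springer, 1976.

\bibitem{GLS} G.~Gripenberg, S.-O.~Londen, O.~Staffans, \emph{Volterra
Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{GM} M.\,E.~Gurtin, R.\,C.~MacCamy, \emph{Non-linear age-dependent
population dynamics}, Arch. Rational Mech. Anal. 54 (1974), 281--300.

\bibitem{LW} Ph.~Lauren\c{c}ot, Ch.~Walker, \emph{On an age and spatially
structured population model for Proteus mirabilis swarm-colony development},
arXiv:0712.3396.

\bibitem{MW} B.-V.~Matioc, Ch.~Walker, \emph{On the principle of linearized
stability in interpolation spaces for quasilinear evolution equations},
Monatsh. Math. 191 (2020), 615--634; arXiv:1804.10523.

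\bibitem{S} P.\,E.~Sobolevskii, \emph{Equations of parabolic type in a Banach
space}, Amer. Math. Soc. Transl. (2) 49 (1966), 1--62.

\bibitem{W} Ch.~Walker, \emph{Age-dependent equations with non-linear
diffusion}, arXiv:0810.5465; Discrete Contin. Dyn. Syst. 26 (2010), 691--712.

\bibitem{W22} Ch.~Walker, \emph{An evolution system for a class of
age-structured diffusive population equations}, arXiv:2203.07198.

\bibitem{Webb85} G.\,F.~Webb, \emph{Theory of Nonlinear Age-Dependent
Population Dynamics}, Marcel Dekker, 1985.

\bibitem{Webb08} G.\,F.~Webb, \emph{Population models structured by age, size,
and spatial position}, in: Structured Population Models in Biology and
Epidemiology, Lecture Notes in Math. 1936, Springer, 2008, 1--49.

\end{thebibliography}

\end{document}
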